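\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Div}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Uniqueness of normalized ground states]
{Uniqueness of normalized ground states for multiple $p$-Laplacian, Born--Infeld and double power equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem
\[
-\Div\Big(\Phi'(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big)+\mu u=u^{\ell-1}-\nu u^{m-1}\ \hbox{ in }\RN,
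\qquad u(x)\to0\ \hbox{ as }|x|\to+\infty,
\]
where $N\ge2$, $2<\ell<m$ and $\nu\ge0$. The operator may be the Laplacian, a sum $\Delta+\sum a_j\Delta_{p_j}$ with $a_j>0$ and $p_j>2$, or the Born--Infeld operator. Apart from the scale invariant case, we prove that the logarithm of the action of the positive radial solution is a strictly convex function of $\log\mu$. We deduce that, for every prescribed mass, the energy has at most one minimizer up to translations and sign, and that every minimizer satisfies the Vakhitov--Kolokolov condition. For the double power Schr\"odinger equation this gives, in every dimension, the uniqueness of minimizers conjectured by Lewin and Rota Nodari, and their conjecture on the monotonicity of the mass when $\ell\le2+4/N$.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the positive solutions of
\begin{equation}\label{P}\tag{$\mathcal P_\mu$}
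\begin{cases}
-\Div\Big(\Phi'(|\nabla u|)\dfrac{\nabla u}{|\nabla u|}\Big)+\mu u=u^{\ell-1}-\nu u^{m-1}&\hbox{in }\RN,\\[2mm]
u(x)\to0&\hbox{as }|x|\to+\infty,
\end{cases}
\end{equation}
where $N\ge2$, $2<\ell<m$, $\nu\ge0$ and $\mu>0$, and with the associated minimization problem at prescribed mass $c>0$:
\begin{equation}\label{min}
e(c)=\inf\big\{\E(u)\ \big|\ u\in H^1(\RN)\cap L^\ell(\RN),\ \|u\|_2^2=c\big\}.
\end{equation}
Here
\[
\E(u)=\int_\RN\big(\Phi(|\nabla u|)-F(u)\big)\,dx\in(-\infty,+\infty],\qquad
F(s)=\frac{|s|^\ell}{\ell}-\nu\frac{|s|^m}{m}.
\]
The minimizers of \eqref{min} are called \emph{normalized ground states}.

The main quasilinear examples are the Born--Infeld operator $\Div\big(\nabla u/\sqrt{1-|\nabla u|^2}\big)$ and the sums of $p$-Laplacians obtained by truncating its Taylor series. Pomponio and Watanabe \cite{PW} extended the existence theory of Berestycki and Lions \cite{BL} to such sums. They stressed the loss of scaling and its effect on the variational description of ground states. For the Born--Infeld operator, existence at fixed $\mu$ has been studied in \cite{A,MP,BIMM,BIM}. Existence at prescribed mass has been studied in \cite{BY} for the $(2,q)$-Laplacian and in \cite{BMP,MZ1,MZ2} for the Born--Infeld operator. As for uniqueness, Luo \cite{Luo} recently proved it for the least energy solutions of the Born--Infeld equation with $\mu=\nu=0$.

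The purpose of this paper is to prove that normalized ground states are unique. For $-\Delta u+\mu u=u^{\ell-1}$ with $\ell<2+4/N$, this follows from Kwong's theorem \cite{K}, because scaling shows that the mass determines $\mu$. Without scaling, uniqueness at fixed $\mu$ is not enough, since two minimizers could have different Lagrange multipliers. One has to control the map $\mu\mapsto\|u_\mu\|_2^2$, which need not be monotone.

This difficulty is already present for the Laplacian with $\nu>0$, where uniqueness at fixed $\mu$ is known \cite{ST,LRN}. Lewin and Rota Nodari \cite{LRN} proved that the minimizer is unique except for at most finitely many masses. They conjectured that $\|u_\mu\|_2^2$ has at most one critical point, and that it has positive derivative everywhere if $\ell\le2+4/N$. This would give uniqueness for all masses. For the cubic--quintic equation, related conjectures are in \cite{KOPV} for $N=3$ and in \cite{CS} for $N=2$, and a proof for $N=3$ has been announced in \cite{ZWZ}. See also \cite{SoZ} for recent work on double power equations. We know of no uniqueness theorem for \eqref{min}, valid for all masses, for the $(2,q)$-Laplacian or for the Born--Infeld operator.

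\medskip

Our assumptions on the operator are the following:
\begin{enumerate}[label=($\Phi$\arabic*),ref=$\Phi$\arabic*]
\item\label{F1} $\Phi\in C^2([0,L))$ for some $L\in(0,+\infty]$, $\Phi>0$ on $(0,L)$, $\Phi(0)=\Phi'(0)=0$, $\Phi''(0)=1$, and $\Phi'(t)\to+\infty$ as $t\to L$;
\item\label{F2} $t\Phi'(t)/\Phi(t)$ is nondecreasing on $(0,L)$.
\end{enumerate}
We denote by $q\in[2,+\infty]$ the limit of $t\Phi'/\Phi$ as $t\to L$. If $L<+\infty$, then $q=+\infty$, and we put $\Phi(L)=\Phi(L^-)$ and $\Phi=+\infty$ on $(L,+\infty)$. The model cases are:
\begin{itemize}
\item $\Phi(t)=t^2/2$, with $q=2$;
\item $\Phi(t)=t^2/2+\sum_{j=1}^k a_jt^{p_j}/p_j$, where $a_j>0$ and $p_j>2$, with $q=\max p_j$;
\item $\Phi(t)=1-\sqrt{1-t^2}$, for which $t\Phi'/\Phi=1+(1-t^2)^{-1/2}$.
\end{itemize}
In the second case \eqref{F2} holds because a sum of exponentials is log-convex. To exclude the scale invariant and the supercritical cases, we also assume that
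\begin{enumerate}[label=(H),ref=H]
\item\label{H} either $\nu>0$; or $\nu=0$, $\Phi$ is not quadratic in any neighbourhood of $0$, and $\frac1\ell>\frac1q-\frac1N$.
\end{enumerate}
We put $\mu_*=\sup_{s>0}2F(s)/s^2\in(0,+\infty]$. Solutions of \eqref{P} are understood to be of class $C^1$, with $|\nabla u|<L$.

\begin{theorem}\label{thm1}
Assume \eqref{F1}, \eqref{F2} and \eqref{H}. For every $\mu\in(0,\mu_*)$, problem \eqref{P} has exactly one positive radial solution $u_\mu$, and it has none for $\mu\ge\mu_*$. The mass and the action
\[
M(\mu)=\|u_\mu\|_2^2,\qquad S(\mu)=\E(u_\mu)+\frac\mu2M(\mu)>0
\]
are of class $C^1$ and $C^2$ respectively, and
\begin{equation}\label{convex}
\Big(\mu\frac{d}{d\mu}\Big)^2\log S(\mu)>0\qquad\hbox{for all }\mu\in(0,\mu_*).
\end{equation}
Equivalently,
\begin{equation}\label{slope}
\frac{\mu M'(\mu)}{M(\mu)}>-\frac{\E(u_\mu)}{S(\mu)}.
\end{equation}
\end{theorem}

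The main assertion here is \eqref{convex}. It is sharp, since for $-\Delta u+\mu u=u^{\ell-1}$ the action is a power of $\mu$ and equality holds. Arguments based on minimality or on the Morse index bound $M'$ from above (see \cite{KOPV,LRN}), whereas \eqref{slope} bounds it from below. This leads to a complete description of the minimizers.

\begin{theorem}\label{thm2}
Assume \eqref{F1}, \eqref{F2} and \eqref{H}. If $\nu=0$, assume also that $\ell<q(1+2/N)$. Then there exists $\mu_0\in[0,\mu_*)$ such that, with $\mathcal I=\{\mu\in(0,\mu_*)\mid\mu\ge\mu_0\}$, the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\E(u_\mu)\le0$ if and only if $\mu\in\mathcal I$. Moreover $M'>0$ on $\mathcal I$, and $M(\mu)\to+\infty$ as $\mu\to\mu_*$.
\item The infimum $e(c)$ is attained if and only if $c=M(\mu)$ for some $\mu\in\mathcal I$. In this case the minimizers are exactly the functions $\pm u_\mu(\cdot-x_0)$, $x_0\in\RN$.
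\item $\mu_0=0$ if and only if $\ell\le2+4/N$.
\end{enumerate}
\end{theorem}

For the Laplacian, Theorem \ref{thm2} removes the exceptional masses of \cite{LRN} for all $N$, $\ell$ and $m$, and it proves the conjecture on $M'$ when $\ell\le2+4/N$. The inequality $M'>0$ is the Vakhitov--Kolokolov condition for orbital stability, see \cite{VK,GSS}. When $\ell>2+4/N$, we do not determine the number of critical points of $M$ in $(0,\mu_0)$, where the energy is positive. That part of the conjecture is not settled here.

Let us explain the origin of \eqref{convex}. Let $v=\Phi'(|u'|)$, let $\Psi$ be the Legendre transform of $\Phi$, and let $H=\Psi(v)+F(u)-\mu u^2/2$. Regarding $H$ as a function of $u$, one finds that the action of a radial solution is a constant multiple of $\int v^N(dH/du)^{1-N}du$. For the Laplacian, this is the tunneling potential formula of Espinosa \cite{Es}. Our observation is that, if one takes
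\[
\tau=\log\big(\Psi(v)/u^\ell\big)
\]
as the independent variable and $\log u$ as the unknown, then the logarithm of the integrand is jointly convex in the unknown, its derivative and $\log\mu$, wherever a certain quantity $J$ exceeds $1/2$. The proof uses only the corresponding second variation identity, which we verify directly. The same identity gives nondegeneracy, and the branch $u_\mu$ is then obtained by continuation, in the spirit of \cite{FL,Luo}.

In Section \ref{s2} we study radial solutions and show that $J>1/2$ along each of them. Section \ref{s3} contains the identity and the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{s4}, and Section \ref{s5} is devoted to the model equations.

\section{The radial problem}\label{s2}

From now on we assume \eqref{F1} and \eqref{F2}. Condition \eqref{H} is not needed until Section \ref{s32}.

\subsection{Setting and preliminaries}

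By \eqref{F1} and \eqref{F2} we have $t\Phi'/\Phi\ge2$. Hence $\Phi/t^2$ and $\Phi'/t$ are nondecreasing, and $\Phi''\ge\Phi'/t\ge1$. Let $\psi\in C^1(\R)$ be the odd extension of $(\Phi')^{-1}$, and put
\[
\Psi(v)=\int_0^v\psi(s)\,ds,\qquad \rho(v)=\frac{\Psi(v)}{v\psi(v)}.
\]
For $v>0$ and $t=\psi(v)$ we have $\Psi(v)+\Phi(t)=vt$, so that $\rho=1-\Phi/(t\Phi')$. Therefore
\begin{equation}\label{rho}
\tfrac12\le\rho<1,\qquad\rho'\ge0,\qquad\rho(0^+)=\tfrac12 .
\end{equation}
We write
\[
n=N-1,\qquad g(s)=s_+^{\ell-1}-\nu s_+^{m-1}-\mu s,\qquad G(s)=\int_0^sg .
\]
In integrals of radial functions we omit the factor $|\mathbb S^{N-1}|$. A positive radial solution of \eqref{P} corresponds to a $C^1$ solution of
\begin{equation}\label{sys}
u'=-\psi(v),\qquad (r^nv)'=r^ng(u),\qquad v(0)=0,
\end{equation}
such that $u>0$ on $[0,+\infty)$ and $u(r)\to0$ as $r\to+\infty$. We call such a pair $(u,v)$ a \emph{radial solution}. Since $\psi$ and $g$ are $C^1$, the initial value problem for \eqref{sys} is uniquely solvable, with $C^1$ dependence on $u(0)$ and $\mu$. The function $H=\Psi(v)+G(u)$ satisfies
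\begin{equation}\label{Hprime}
H'=-\frac nr\,v\psi(v),\qquad (r^NH)'=r^n\big(NH-nv\psi(v)\big).
\end{equation}

If $\mu<\mu_*$, the set $\{s>0\mid g(s)>0\}$ is an interval $(s_1,s_2)$, with $0<s_1<s_2\le+\infty$. The function
\[
\log g(e^t)=(\ell-1)t+\log\big(1-\mu e^{(2-\ell)t}-\nu e^{(m-\ell)t}\big)
\]
has negative second derivative, and $g(s)/s$ is increasing on $(0,s_1]$. Thus, with $\beta(s)=sg'(s)/g(s)$,
\begin{equation}\label{gprop}
\beta'<0\ \hbox{ on }(s_1,s_2),\qquad\beta(s_1^+)=+\infty,\qquad sg'(s)\ge g(s)\ \hbox{ on }(0,s_1].
\end{equation}

\begin{lemma}\label{basic}
Let $(u,v)$ be a radial solution. Then $H>0$, $\mu<\mu_*$, $s_1<u(0)<s_2$ and $v>0$ on $(0,+\infty)$. Moreover $v/u\to\sqrt\mu$ as $r\to+\infty$, so that $u$ and $v$ decay exponentially. Finally, the action $S=\int_0^\infty(\Phi(|u'|)-G(u))r^ndr$ satisfies
\begin{equation}\label{action}
NS=\int_0^\infty d\sigma,\qquad\hbox{where }\ d\sigma:=v\psi(v)\,r^n\,dr .
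\end{equation}
\end{lemma}

\begin{proof}
The function $H$ is nonincreasing and bounded below. Hence $|u'|$ has a limit at infinity, which must be $0$, and $H\to0$. Since $v$ does not vanish identically on any half-line, $H>0$. In particular $G(u)>0$ at every zero of $v$. This gives $\mu<\mu_*$, and $u>s_1$ at these zeros.

At a maximum point of $u$ we have $g(u)\ge0$, and equality would force $u$ to be constant. So $u<s_2$ everywhere. Thus $v'>0$ at every zero of $v$, which implies $v>0$ on $(0,+\infty)$.

The quotient $z=v/u$ satisfies $z'=(1+o(1))z^2-nz/r-\mu+o(1)$. It stays positive and finite, so it tends to $\sqrt\mu$. Integrating \eqref{Hprime} and using $\Phi(|u'|)-G=v\psi-H$, we get \eqref{action}.
\end{proof}

A dot will denote $r\,d/dr$, and we write $\rho$ for $\rho(v)$ and $\beta$ for $\beta(u)$. We use the variables of Emden--Fowler type
\[
X=\frac{r\psi(v)}u,\qquad w=\rho X=\frac{r\Psi(v)}{uv},\qquad Y=\frac{rg(u)}v,\qquad T=N-Y .
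\]
From \eqref{sys} we obtain $\dot u=-Xu$, $\dot v=(1-T)v$ and
\begin{equation}\label{wT}
\dot w=XA,\quad\hbox{where }A:=w+1-(1-\rho)T,\qquad\qquad \dot T=\frac{rug'(u)}{v}X-YT .
\end{equation}
As $r\to0$, the functions $X$, $w$ and $T$ tend to $0$. As $r\to+\infty$, Lemma \ref{basic} gives
\begin{equation}\label{asym}
X/r\to\sqrt\mu,\qquad w/r\to\sqrt\mu/2,\qquad T/r\to\sqrt\mu .
\end{equation}
For a constant $k$ we put
\[
J_k=kw+1-T,\qquad Q_k=\frac rv\big(ug'(u)-(k-1)g(u)\big).
\]
Substituting $Y=n+J_k-k\rho X$ in \eqref{wT}, we find
\begin{equation}\label{Jk}
\dot J_k=X\Big[(n+J_k)\Big(k\rho+1+\frac{1-J_k}{X}\Big)-nk-Q_k\Big].
\end{equation}
We write $J=J_\ell$ and $Q=Q_\ell$. Explicitly,
\begin{equation}\label{Q}
Q=\frac{ru}{v}\big[(\ell-2)\mu-(m-\ell)\nu u^{m-2}\big].
\end{equation}
The function $J$ is related to a function of Pohozaev type, as in \cite{ET,ST}:
\[
P:=r^nuv\,(J-1)=\ell r^N\Psi(v)+r^Nug(u)-Nr^nuv .
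\]
Differentiating, we get
\begin{equation}\label{poh}
dP=(K-Q)\,d\sigma,\qquad\hbox{where }K:=N\ell\rho+N-n\ell .
\end{equation}
For a radial solution, $P$ vanishes at $0$ and at $+\infty$.

\subsection{The shape of a radial solution}

In this subsection $(u,v)$ is a radial solution. The next lemma extends the monotonicity of $-ru'/u$ found in \cite{K}.

\begin{lemma}\label{shape}
The function $X$ is strictly increasing. There exists $r_0>0$ such that $T<1$ on $(0,r_0)$ and $T>1$ on $(r_0,+\infty)$. Moreover $u(r_0)>s_1$ and $\beta X>1$ at $r_0$.
\end{lemma}

\begin{proof}
If $w$ is strictly increasing on an interval, so is $X$. To compare two radii, use $X=r\psi(v)/u$ when $v$ is larger at the larger radius, and $X=w/\rho(v)$ otherwise. For the first assertion it is therefore enough to show that $A>0$.

Let $\bar r$ be defined by $u(\bar r)=s_1$. On $[\bar r,+\infty)$ we have $T\ge N$. Since $(r^nvT)'=r^N\psi(v)g'(u)$, it follows from \eqref{gprop} that $\{T>0\}=(r_*,+\infty)$ for some $r_*\in[0,\bar r)$, and that $\beta>0$ on $(r_*,\bar r)$. In particular $ug(u)$ decreases with $r$ on $(r_*,\bar r)$. Note also that $A>0$ wherever $T\le1$.

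\smallskip\noindent{\sc Step 1: $A>0$ on $[\bar r,+\infty)$.}
Here $Y\le0$ and $v$ is decreasing, so $1-\rho$ is nondecreasing. By \eqref{gprop} and \eqref{wT}, $\dot T\ge|Y|(T-X)$. Wherever $A<1$, we have $(1-\rho)T>\rho X$, and so $T>X$ by \eqref{rho}. At such points $\dot T\ge0$ and $\dot A\le\dot w=XA$. Hence, if $A\le0$ at one point, then $A\le0$ from that point on. Then $w$ is bounded, against \eqref{asym}.

\smallskip\noindent{\sc Step 2: monotonicity of $T$.}
Let $r_1\in(r_*,\bar r]$ be the largest number such that $A>0$ on $(0,r_1)$. On $(r_*,\bar r)$ we have $\dot T=Y(\beta X-T)$. At the points of this interval with $r\le r_1$, the function $\beta X$ has positive derivative. So there $\beta X-T$ has positive derivative wherever it is nonpositive. Its limit at $r_*$ is nonnegative. Therefore
\begin{equation}\label{Tinc}
\beta X>T\quad\hbox{and}\quad\dot T>0\qquad\hbox{on }(r_*,r_1]\cap(r_*,\bar r).
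\end{equation}
All the assertions now follow if we prove that $r_1=\bar r$.

\smallskip\noindent{\sc Step 3: $r_1=\bar r$.}
Suppose that $r_1<\bar r$, and denote values at $r_1$ by the index $1$. Then $A_1=0$ and $T_1>1$. By \eqref{Tinc}, the arc $(T,w)$, $r_*<r\le r_1$, is a $C^1$ graph $w=\Xi(T)$, with $\Xi'>0$ on $(0,T_1)$. Put $\Xi=w_1$ on $[T_1,+\infty)$. We claim that
\begin{equation}\label{trap}
w\le\Xi(T)\quad\hbox{and}\quad v\le v_1\qquad\hbox{on }[r_1,\bar r].
\end{equation}
We use the following relations, valid on $(r_*,\bar r)$:
\begin{equation}\label{plane}
\rho\dot w=w\big(w+1-(1-\rho)T\big),\qquad\rho\dot T=(N-T)(\beta w-\rho T),\qquad\Psi(v)=\frac{w\,ug(u)}{N-T}.
\end{equation}
Let $[r_1,r_2]$ be the largest subinterval of $[r_1,\bar r]$ on which \eqref{trap} holds, and suppose that $r_2<\bar r$.

If $v(r_2)=v_1$, the last relation in \eqref{plane} gives $T(r_2)\ge T_1>1$, so $v'(r_2)<0$. Thus, in any case, $v\le v_1$ slightly beyond $r_2$. By maximality, $w=\Xi(T)$ at $r_2$.

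Assume first that $T(r_2)<T_1$, so that $r_2>r_1$. The same point $(T,w)$ was reached at some $r'<r_1$. By the last relation in \eqref{plane}, $v(r_2)<v(r')$. So, from $r'$ to $r_2$, the value of $\rho$ has not increased, while that of $\beta$ has strictly increased. By \eqref{plane}, $\rho\dot w$ has not increased and $\rho\dot T$ has strictly increased. Hence $w-\Xi(T)$ has negative derivative at $r_2$. This is impossible, since it vanishes at $r_2$ and is nonpositive on the left.

Assume next that $T(r_2)\ge T_1$. If equality holds, then \eqref{plane} shows that $\rho\dot T$ at $r_2$ is at least its value at $r_1$, which is positive. So $T\ge T_1$ slightly beyond $r_2$. There $A\le A_1+w-w_1=w-w_1$, and Gronwall's lemma gives $w\le w_1$. This contradicts the maximality of $r_2$, and \eqref{trap} is proved.

Since $T(\bar r)=N>T_1$, \eqref{trap} gives $A(\bar r)<A_1=0$, against Step 1.
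\end{proof}

\begin{lemma}\label{Qlem}
If $Q(R)\ge0$ and $J\le1$ on $[R,R']$, then $Q$ is nondecreasing on $[R,R']$. Moreover $Q<N+\ell$ at every $r>0$ where $J\le1$.
\end{lemma}

\begin{proof}
Where $J\le1$ we have $T\ge\ell\rho X>X$. The logarithm of $ru/v$ has dot derivative $T-X$, and the bracket in \eqref{Q} is nondecreasing in $r$. This proves the first assertion.

Suppose that $P\le0$ and $Q\ge N+\ell$ at some $R>0$. Since $K<N+\ell$, it follows from \eqref{poh} and the first assertion that both inequalities persist and that $P$ is strictly decreasing on $[R,+\infty)$. This contradicts $P(+\infty)=0$.
\end{proof}

\begin{proposition}\label{half}
We have $J>1/2$ on $[0,+\infty)$.
\end{proposition}

\begin{proof}
Note that $J(0)=1$. We treat separately the two intervals on which $v$ is monotone.

\smallskip\noindent{\sc Case $0<r\le r_0$.}
Let $\tilde P=r^nuv(\ell X-T)=P+\ell r^N\Phi(\psi(v))$. Since $v'\ge0$, \eqref{poh} gives
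\[
\tilde P'\ge\big(K-Q+N\ell(1-\rho)\big)r^nv\psi=(N+\ell-Q)\,r^nv\psi .
\]
Wherever $\tilde P\le0$ we have $J\le1$, and so $\tilde P'>0$ by Lemma \ref{Qlem}. As $\tilde P(0)=0$, we get $\tilde P>0$, that is, $\ell X>T$. Hence $J\ge\ell X/2+1-T>1-T/2\ge1/2$.

\smallskip\noindent{\sc Case $r\ge r_0$.}
Here $\rho$ is nonincreasing and $X$ is increasing. Let $k(r)=\min\{\ell,1+\beta\}$ where $u>s_1$, and $k(r)=\ell$ elsewhere. This function is continuous and nondecreasing. It is enough to show that $k(r)w+1-T>1/2$. This holds at $r_0$, by the previous case and because $\beta X>1$ there.

Suppose that it first fails at $R>r_0$, and fix the constant $k=k(R)$. Then $J_k>1/2$ on $[r_0,R)$ and $J_k(R)=1/2$. By \eqref{Jk}, $\Theta(1/2)\le0$, where
\[
\Theta(j)=(n+j)\Big(k\rho(v(R))+1+\frac{1-j}{X(R)}\Big)-nk-Q_k(R).
\]
We claim that $k>2$, and that $Q_k(r)\ge Q_k(R)$ whenever $J_k\le1$ on $[R,r]$.

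If $k=\ell$, then $Q(R)\ge0$ by \eqref{gprop}, and Lemma \ref{Qlem} applies. If $k<\ell$, then $Q_k(R)=0$. So $\Theta(1/2)\le0$ gives $k/2+1<k$, that is, $k>2$. Then \eqref{gprop} gives $Q_k\ge0$ on $[R,+\infty)$. The claim is proved.

By \eqref{Jk}, as long as $J_k$ has not exceeded $1$ after $R$, we have
\[
\dot J_k\le X\Theta(J_k)\le CX(J_k-1/2)\qquad\hbox{wherever }J_k\ge1/2 .
\]
Gronwall's lemma gives $J_k\le1/2$ on $[R,+\infty)$. But $J_k/r\to(k-2)\sqrt\mu/2>0$ by \eqref{asym}, a contradiction.
\end{proof}

\section{Convexity of the action}\label{s3}

\subsection{The second variation identity}

Let $(u,v)$ be a radial solution, $a\in\R$ and $\kappa\in\{0,1\}$. Let $(u^t,v^t)$ solve \eqref{sys} with $u^t(0)=u(0)+ta$ and with $\mu e^{\kappa t}$ in place of $\mu$. Then $(\xi,\eta)=\partial_t(u^t,v^t)|_{t=0}$ is the unique solution of
\begin{equation}\label{lin}
\xi'=-\psi'(v)\eta,\qquad(r^n\eta)'=r^n\big(g'(u)\xi-\kappa\mu u\big),\qquad\xi(0)=a,\quad\eta(0)=0 .
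\end{equation}
We introduce
\[
\tau=\log\frac{\Psi(v)}{u^\ell},\qquad y=\frac{ru^{\ell-1}}{v},\qquad h_1=\mu u^{2-\ell}y,\qquad h_2=\nu u^{m-\ell}y,\qquad p=\frac wJ .
\]
We have $\dot\tau=J/\rho>0$. Thus, on compact subsets of $(0,+\infty)$ and for small $t$, we can take $\tau$ as the independent variable along $(u^t,v^t)$. We have
\begin{gather}
w=e^\tau y,\qquad J+n=(\ell e^\tau+1)y-h_1-h_2,\qquad -Q=(2-\ell)h_1+(m-\ell)h_2,\label{rel1}\\
d\log u=-p\,d\tau,\qquad d\sigma=r^nuv\,p\,d\tau .\label{rel2}
\end{gather}
Let $\delta$ denote the derivative with respect to $t$ at $t=0$, \emph{with $\tau$ fixed}. Put
\begin{gather*}
\hat u=\delta\log u,\qquad\hat y=\delta\log y,\qquad\hat p=\delta\log p,\qquad\hat\sigma=\delta\log(r^nuv\,p),\\
z_1=\kappa+(2-\ell)\hat u,\qquad z_2=(m-\ell)\hat u,\qquad B(r)=\int_0^rh_1\,d\sigma .
\end{gather*}
The $\tau$-derivatives of $\log u$, $P$, $B$ and $\int_0^rd\sigma$ are $C^1$ functions of $(r,u,v,\mu)$. Hence $\delta$ commutes with $d/d\tau$ on these quantities.

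\begin{lemma}\label{ident}
We have $d\big(\hat u\,\delta P+\kappa\,\delta B\big)=(\hat\sigma^2+\mathcal R)\,d\sigma$, where
\[
\mathcal R=n\hat y^2+(2J-1)\hat p^2+h_1z_1^2+h_2z_2^2+N\ell^2\rho\,v\rho'(v)\,\hat u^2 .
\]
\end{lemma}

\begin{proof}
Since $\Psi(v)=e^\tau u^\ell$, we have $\delta\log v=\ell\rho\hat u$. Hence
\begin{equation}\label{v1}
\delta\log r=\hat y+(\ell\rho+1-\ell)\hat u,\qquad
\hat\sigma=K\hat u+n\hat y+\hat p,\qquad
\delta K=N\ell^2\rho\,v\rho'\,\hat u .
\end{equation}
Next, $\delta h_j=h_j(\hat y+z_j)$, so \eqref{rel1} gives $\delta J=(J+n)\hat y-h_1z_1-h_2z_2$. On the other hand, $J=e^\tau y/p$ gives $\delta J=J(\hat y-\hat p)$. Therefore
\begin{equation}\label{v2}
h_1z_1+h_2z_2=n\hat y+J\hat p .
\end{equation}
From $P=r^nuv(J-1)$ we get
\begin{equation}\label{v3}
\delta P=r^nuv\big[(J-1)(\hat\sigma-\hat p)+J(\hat y-\hat p)\big].
\end{equation}
By \eqref{rel2}, $r^nuv\,d\hat u=-\hat p\,d\sigma$. Thus
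\[
\delta P\,d\hat u=\big[-(J-1)\hat p\hat\sigma-J\hat p\hat y+(2J-1)\hat p^2\big]d\sigma .
\]
Applying $\delta$ to \eqref{poh} and to $dB=h_1d\sigma$, and using \eqref{rel1} and \eqref{v2}, we obtain
\begin{align*}
\hat u\,d(\delta P)+\kappa\,d(\delta B)
&=\Big[K\hat u\hat\sigma+\hat u\,\delta K+\sum_{j=1}^2h_jz_j(\hat\sigma+\hat y+z_j)\Big]d\sigma\\
&=\Big[(K\hat u+n\hat y+J\hat p)\hat\sigma+n\hat y^2+J\hat p\hat y+\sum_{j=1}^2h_jz_j^2+\hat u\,\delta K\Big]d\sigma .
\end{align*}
We add the last two formulas and use \eqref{v1}.
\end{proof}

By \eqref{rho} and Proposition \ref{half}, every term of $\mathcal R$ is nonnegative.

\begin{proposition}\label{second}
Suppose that the solution $(\xi,\eta)$ of \eqref{lin} decays exponentially. Then
\begin{equation}\label{int}
\kappa\lim_{r\to+\infty}\delta B=\int_0^\infty(\hat\sigma^2+\mathcal R)\,d\sigma<+\infty .
\end{equation}
If $\kappa=0$, then $\xi\equiv\eta\equiv0$.
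\end{proposition}

\begin{proof}
Since $\delta\tau=0$, we have
\begin{equation}\label{euler}
\delta\log r=\frac1J\Big(\ell\rho\frac\xi u-\frac\eta v\Big),\qquad\hat u=\frac\xi u-X\,\delta\log r .
\end{equation}
By \eqref{asym}, \eqref{v1}, \eqref{v2} and $J>1/2$, each of $\delta\log r$, $\hat u$, $\hat y$, $z_j$, $\hat p$ and $\hat\sigma$ is bounded by
\[
C(1+r)^C\big(1+|\xi|/u+|\eta|/v\big).
\]
This is bounded near $0$, where $\eta=O(r)$ and $v\sim g(u(0))r/N$. At infinity $v/u\to\sqrt\mu$. Hence \eqref{v3} shows that $\hat u\,\delta P$ is $O(r^N)$ at $0$ and is $O\big(r^C(u^2+\xi^2+\eta^2)\big)$ at infinity. The same bounds show that the integral in \eqref{int} converges. Moreover $\delta B=\partial_tB+\dot B\,\delta\log r\to0$ as $r\to0$. So \eqref{int} follows from Lemma \ref{ident}.

If $\kappa=0$, then $\mathcal R\equiv0$, so $\hat y\equiv z_1\equiv0$. Hence $\hat u\equiv0$, and $\delta\log r\equiv0$ by \eqref{v1}. Now \eqref{euler} gives $\xi\equiv\eta\equiv0$.
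\end{proof}

\subsection{The branch of solutions}\label{s32}

We now assume \eqref{H}. For $\theta\in(0,1]$ let $\Phi_\theta(t)=\theta^{-2}\Phi(\theta t)$, and let $\Phi_0(t)=t^2/2$. Each $\Phi_\theta$ satisfies \eqref{F1} and \eqref{F2}. The corresponding function $\psi_\theta(v)=v\int_0^1\psi'(\theta sv)\,ds$ satisfies $\psi(v)\le\psi_\theta(v)\le v$ for $v\ge0$.

Given $\mu>0$, let $\mathcal Y$ be the Banach space of continuous functions $f$ on $[0,+\infty)$ with $\sup e^{\sqrt\mu\,r/4}|f(r)|<+\infty$, and let
\[
\mathcal X=\{(u,v)\mid u,u',v,v'\in\mathcal Y,\ v(0)=0\}.
\]

\begin{lemma}\label{ift}
Let $(u,v)$ be a radial solution for the parameters $(\mu,\nu,\theta)$. For all nearby parameters there is exactly one radial solution close to $(u,v)$ in $\mathcal X$. It is continuous in the parameters, and of class $C^1$ in $\mu$, in $\nu$ and in $\theta>0$. Its action satisfies
\begin{equation}\label{dS}
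\partial_\mu S=\tfrac12\|u\|_2^2,\qquad\partial_\nu S\ge0,\qquad0\le\theta\,\partial_\theta S\le NS .
\end{equation}
\end{lemma}

\begin{proof}
The map $(u,v)\mapsto\big(u'+\psi_\theta(v),\,v'+nv/r-g(u)\big)$ is $C^1$ from $\mathcal X$ to $\mathcal Y^2$. Since $\psi_\theta'(v)\to1$ and $g'(u)\to-\mu$ at infinity, its differential is a compact perturbation of the isomorphism in Lemma \ref{bessel}. The differential is injective by Proposition \ref{second}, so it is invertible, and the implicit function theorem applies. The solutions so obtained have no negative minimum, because $g>0$ on $(-\infty,0)$. They are positive, by uniqueness for the initial value problem.

Since solutions are critical points of the action, we have $\partial_\mu S=\frac12\|u\|_2^2$, $\partial_\nu S=\frac1m\|u\|_m^m$ and
\[
\theta\,\partial_\theta S=\int_0^\infty\big(|u'|\Phi_\theta'(|u'|)-2\Phi_\theta(|u'|)\big)r^ndr .
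\]
Now \eqref{dS} follows from \eqref{action}.
\end{proof}

\begin{lemma}\label{comp}
Fix $\mu>0$. Let $(u_j,v_j)$ be radial solutions for $(\mu,\nu_j,\theta_j)$ with bounded actions $S_j$. Suppose that either $\nu_j=\nu>0$, or else $\nu_j\to\nu=0$ and $\theta_j=1$. Then a subsequence converges in $\mathcal X$ to a radial solution for the limit parameters.
\end{lemma}

\begin{proof}
Let $\alpha_j=u_j(0)$. By Lemma \ref{basic}, $\alpha_j^{\ell-2}>\mu$ and $\nu_j\alpha_j^{m-\ell}<1$. So $\alpha_j$ is bounded in the first case.

In the second case, choose $\tilde q\in(2,q)$ with $\frac1\ell>\frac1{\tilde q}-\frac1N$. Then $\Phi(t)\ge C^{-1}t^{\tilde q}$. Since $H$ is nonincreasing,
\[
\Phi(|u_j'|)\le\Psi(v_j)\le G(\alpha_j)-G(u_j)\le\alpha_j^\ell,
\]
and so $|u_j'|\le C\alpha_j^{\ell/\tilde q}$. Suppose that $\alpha_j\to+\infty$. The interval where $\alpha_j/2\le u_j\le3\alpha_j/4$ has length at least $C^{-1}\alpha_j^{1-\ell/\tilde q}$, and there $g(u_j)\ge C^{-1}\alpha_j^{\ell-1}$. Moreover $g(u_j)\ge0$ where $u_j\ge\alpha_j/4$. Hence
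\[
r^nv_j\ge C^{-1}\alpha_j^{\ell-1+N(1-\ell/\tilde q)}\qquad\hbox{where }\alpha_j/4\le u_j\le\alpha_j/2 .
\]
By \eqref{action}, $NS_j=\int r^nv_j|u_j'|\,dr\ge C^{-1}\alpha_j^{\ell+N-N\ell/\tilde q}\to+\infty$, a contradiction. So $\alpha_j$ is bounded in both cases.

Fix $s_0>0$ small. Where $u_j\le s_0$, the inequality $H>0$ gives $v_j^2/2\ge\mu u_j^2/4$, and hence $-u_j'\ge\psi(v_j)\ge\sqrt\mu\,u_j/2$. If $u_j(R_j)=s_0$, then \eqref{action} gives $NS_j\ge R_j^n\sqrt{\mu/2}\,s_0^2/2$. So $R_j$ is bounded, and $u_j\le Ce^{-\sqrt\mu\,r/2}$. The same bound holds for $v_j=-r^{-n}\int_r^\infty s^ng(u_j)\,ds$. We conclude by continuous dependence for \eqref{sys}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
There is no radial solution for $\mu\ge\mu_*$, by Lemma \ref{basic}. Fix $\mu\in(0,\mu_*)$.

Let first $\nu>0$. Along a branch parametrized by $\theta$, \eqref{dS} shows that $S$ is nondecreasing and $\theta^{-N}S$ is nonincreasing. So $S$ stays bounded. By Lemmas \ref{ift} and \ref{comp}, every radial solution lies on a unique branch defined on all of $[0,1]$. Thus the number of radial solutions is the same for $\theta=1$ and for $\theta=0$. It is one by Lemma \ref{semi}.

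Let now $\nu=0$. Two distinct radial solutions would persist for small $\nu>0$ by Lemma \ref{ift}, which we have just excluded. Conversely, the action of the solution with $\nu>0$ stays bounded as $\nu\searrow0$ by \eqref{dS}, so Lemma \ref{comp} gives a solution for $\nu=0$.

In both cases $\mu\mapsto(u_\mu,v_\mu)$ is $C^1$ by Lemma \ref{ift}. So $M\in C^1$, and $S\in C^2$ because $S'=M/2$. Put $D=\mu\,d/d\mu$. The pair $(\xi,\eta)=D(u_\mu,v_\mu)\in\mathcal X$ solves \eqref{lin} with $\kappa=1$. We have
\begin{equation}\label{Binf}
B(+\infty)=\mu\int_0^\infty r^Nu|u'|\,dr=\frac N2\mu M=N\,DS .
\end{equation}
The bounds in the proof of Proposition \ref{second} show that $\dot B\,\delta\log r$ and $r^Nv\psi\,\delta\log r$ tend to $0$ at infinity. Hence, in the limit $r\to+\infty$, differentiating $B$ or $\int_0^rd\sigma$ with $\tau$ fixed is the same as differentiating with $r$ fixed. By \eqref{Binf} and \eqref{action},
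\[
\lim_{r\to+\infty}\delta B=N\,D^2S,\qquad\int_0^\infty\hat\sigma\,d\sigma=N\,DS .
\]
Now \eqref{int} and the Cauchy--Schwarz inequality give
\[
D^2S\ge\frac{(DS)^2}{S}+\frac1N\int_0^\infty\mathcal R\,d\sigma .
\]
If $\mathcal R\equiv0$, then $z_1\equiv0$, that is, $\hat u\equiv1/(\ell-2)$. The last two terms of $\mathcal R$ then force $\nu=0$ and $\rho'=0$ near $0$, against \eqref{H}. This proves \eqref{convex}.

Finally, let
\begin{equation}\label{gamma}
\gamma(\mu)=D\log S=\frac{\mu M}{2S}=1-\frac{\E(u_\mu)}{S}.
\end{equation}
Then \eqref{convex} says that $D\gamma>0$. Since $D\log M=D\gamma/\gamma+\gamma-1$, this is equivalent to \eqref{slope}.
\end{proof}

\section{The prescribed mass problem}\label{s4}

In this section we assume the hypotheses of Theorem \ref{thm2}. If $\nu>0$, we put $\bar\ell=m$. If $\nu=0$, we choose $\tilde q\in(2,q)$ such that $\bar\ell:=\tilde q(1+2/N)>\ell$. In the latter case, the Gagliardo--Nirenberg inequality and $\Phi(t)\ge C^{-1}t^{\tilde q}$ give
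\begin{equation}\label{GN}
\|u\|_{\bar\ell}^{\bar\ell}\le C\|u\|_2^{2\tilde q/N}\int_\RN\Phi(|\nabla u|)\,dx .
\end{equation}
The next two lemmas follow familiar lines; compare \cite{LRN,MZ1}. We include the proofs in order to cover all our operators at once.

\begin{lemma}\label{exist}
We have $-\infty<e(c)\le0$ for all $c>0$, and $e(c)<0$ for all large $c$. If $e(c)<0$, then $e(c)$ is attained.
\end{lemma}

\begin{proof}
Testing with $t^{N/2}\varphi(tx)$, where $\varphi\in C_0^\infty(\RN)$ and $t\to0$, we get $e(c)\le0$. If $\int F(\varphi)>0$, then $\E(\varphi(\cdot/t))<0$ for all large $t$. Hence $e(c)<0$ for large $c$.

By $s^\ell\le\varepsilon s^{\bar\ell}+C_\varepsilon s^2$ and, when $\nu=0$, by \eqref{GN}, $e(c)$ is finite and minimizing sequences are bounded in $H^1\cap L^{\bar\ell}$. By Lemma \ref{rearr} we can take them radial and nonincreasing. Then a subsequence converges to some $u$, weakly in $H^1$ and strongly in $L^\ell$. We have $\E(u)\le e(c)$ and $\|u\|_2^2\le c$.

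Let $e(c)<0$. Then $u\ne0$, and $u(\cdot/t)$ has mass $c$ for some $t\ge1$. Since $e(c)\le\E(u(\cdot/t))\le t^N\E(u)\le t^Ne(c)$, we get $t=1$.
\end{proof}

\begin{lemma}\label{EL}
Every minimizer of \eqref{min} has the form $\pm u_\mu(\cdot-x_0)$, with $\mu\in(0,\mu_*)$.
\end{lemma}

\begin{proof}
Let $u$ be a minimizer and let $U$ be the symmetric decreasing rearrangement of $|u|$. We apply Lemma \ref{rearr} to the convex functions $t^2/2$ and $\Phi(t)-t^2/2$. We find that $U$ is a minimizer and that $\|\nabla U\|_2=\|\nabla u\|_2$.

Consider the variations $U+t\int_r^\infty\varphi(s)\,ds$, where $\varphi$ is bounded and vanishes outside one of the sets $\{1/j<r<j,\ |U'|<\psi(j)\}$. The energy and the mass are $C^1$ along these variations, and the derivative of the mass is not identically zero. So there is a multiplier $\mu\in\R$ such that
\[
\Phi'(-U'(r))=v(r):=r^{-n}\int_0^rs^ng(U)\,ds\qquad\hbox{for a.e. $r$ with }|U'(r)|<L .
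\]
Suppose that $L<+\infty$ and that $|U'|=L$ on a set $Z\subset(1/j,j)$ of positive measure. Take $\varphi=-\mathbf 1_Z$ and $t>0$, and restore the mass by a variation of the previous kind, of size $O(t)$. Since $\Phi'(L^-)=+\infty$, the energy decreases for small $t$, which is impossible. Thus $U'=-\psi(v)$ for all $r>0$.

We show that $U$ is bounded. If $\nu>0$ and $U$ were unbounded, then $g(U)$ and $v$ would be negative near $0$, which is false. If $\nu=0$, we have $\frac1\ell>\frac1{\tilde q}-\frac1N$. Choose $b\in(1,N)$ with $b\le\tilde q$ and $\frac1\ell>\frac1b-\frac1N$. Since $U\in W^{1,b}_{\rm loc}(\RN)$ is radial and nonincreasing, $U\le Cr^{-k}$ near $0$ with $k=(N-b)/b$. This exponent satisfies $k(\ell-1)<N$ and $k(\ell-b)<b$. Then $v\le Cr^{1-k(\ell-1)}$, while $|U'|\le C(1+v^{1/(b-1)})$. So either $U$ is bounded, or $k$ can be replaced by any exponent larger than
\[
k-\frac{b-k(\ell-b)}{b-1}.
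\]
The gain is bounded below along the iteration, so $U$ is bounded after finitely many steps.

Thus $(U,v)$ solves \eqref{sys}, and $U>0$ by uniqueness for the initial value problem. By \eqref{Hprime}, $v$ is bounded. Hence $H$ and $v\psi(v)$ are integrable with respect to $r^ndr$, and \eqref{Hprime} gives \eqref{action}. Therefore $\mu c/2=S-e(c)>0$. By Theorem \ref{thm1}, $\mu<\mu_*$ and $U=u_\mu$.

Since $U'<0$ for $r>0$, the equality case of Lemma \ref{rearr} gives $|u|=u_\mu(\cdot-x_0)$. This function is continuous and positive, and $u\in H^1(\RN)$. So $u$ has constant sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) By \eqref{gamma}, $\E(u_\mu)\le0$ if and only if $\gamma(\mu)\ge1$. The set $\mathcal I$ of such $\mu$ is nonempty, and $M(\mathcal I)$ contains all large numbers, by Lemmas \ref{exist} and \ref{EL}. Since $\gamma$ is continuous and strictly increasing, $\mathcal I$ has the stated form. By \eqref{slope}, $M'>0$ on $\mathcal I$. It follows that $M(\mu)\to+\infty$ as $\mu\to\mu_*$.

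(ii) By Lemma \ref{EL} and $e(c)\le0$, any minimizer is $\pm u_\mu(\cdot-x_0)$ with $\mu\in\mathcal I$ and $M(\mu)=c$. By (i), this determines $\mu$. Conversely, let $\mu\in\mathcal I$ and $c=M(\mu)$. If $e(c)<0$, a minimizer exists, so $u_\mu$ is one. If $e(c)=0$, then $u_\mu$ is a minimizer because $\E(u_\mu)\le0$.

(iii) Integrating \eqref{poh} and using \eqref{rel1} and \eqref{Binf}, we obtain
\begin{equation}\label{balance}
(\ell-2)\,\gamma\int_0^\infty d\sigma=\int_0^\infty\big(K+(m-\ell)h_2\big)\,d\sigma .
\end{equation}
Let $\ell\le2+4/N$. Then $K\ge N-(N-2)\ell/2\ge\ell-2$. By \eqref{H}, either $h_2>0$ or the first of these inequalities is strict. So $\gamma>1$ for all $\mu$, and $\mu_0=0$.

Let $\ell>2+4/N$, and suppose that $\mu_0=0$. As $\mu\to0$, $M(\mu)$ stays bounded by (i), and $S\le\mu M/2\to0$. By \eqref{action}, $d_\mu:=\int\Phi(|\nabla u_\mu|)\,dx\to0$. Choose $k\in(2+4/N,\ell)$ with $(N-2)k<2N$. The Gagliardo--Nirenberg inequality gives
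\[
\|u_\mu\|_k^k\le Cd_\mu^{N(k-2)/4}=o(d_\mu).
\]
If $\nu>0$, we use $F(s)\le C|s|^k$. If $\nu=0$, we interpolate between this bound and \eqref{GN}. In both cases $\int F(u_\mu)\le o(d_\mu)$. So $\E(u_\mu)>0$ for small $\mu$, a contradiction.
\end{proof}

\section{The Born--Infeld equation and its approximations}\label{s5}

We finally state the consequences for the model equations. The Born--Infeld equation and its $k$-th order approximation considered in \cite{PW} are
\begin{gather}
-\Div\Big(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\Big)+\mu u=u^{\ell-1}\qquad\hbox{in }\RN,\label{BI}\\
-\sum_{j=1}^k\frac{(2j-3)!!}{(j-1)!\,2^{j-1}}\,\Delta_{2j}u+\mu u=u^{\ell-1}\qquad\hbox{in }\RN,\qquad k\ge2.\label{BIk}
\end{gather}

\begin{corollary}
Let $N\ge2$. Let $\ell>2$ for \eqref{BI}, and $2<\ell<2k(1+2/N)$ for \eqref{BIk}. For every mass there is at most one normalized ground state, up to translations and sign. If $\ell<2+4/N$, then for every $c>0$ there is exactly one pair $(\mu,u)$ such that $\mu>0$ and $u$ is a positive radial solution with $\|u\|_2^2=c$. This solution is the normalized ground state.
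\end{corollary}

\begin{proof}
We apply Theorem \ref{thm2} with $q=+\infty$ or $q=2k$. If $\ell<2+4/N$, then $\mu_0=0$. Moreover $\E(t^{N/2}\varphi(t\,\cdot))<0$ for $\varphi\in C_0^\infty(\RN)\setminus\{0\}$ and small $t$, so that $e(c)<0$ for all $c>0$.
\end{proof}

\begin{corollary}
Let $N\ge2$, $2<\ell<m$, and consider $-\Delta u+\mu u=u^{\ell-1}-u^{m-1}$. For every mass there is at most one normalized ground state, up to translations and sign, and $M'(\mu)>0$ at its frequency $\mu$. If $\ell\le2+4/N$, then $M'>0$ on $(0,\mu_*)$. For all $\ell$ and $m$, the quotient $\|u_\mu\|_m^m/\|\nabla u_\mu\|_2^2$ is strictly increasing on $(0,\mu_*)$.
\end{corollary}

\begin{proof}
Only the last assertion is not contained in Theorem \ref{thm2}. Here $K$ is constant, $\int d\sigma=\|\nabla u_\mu\|_2^2$ and $\int h_2\,d\sigma=\frac Nm\|u_\mu\|_m^m$. So \eqref{balance} shows that the quotient is an increasing affine function of $\gamma$.
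\end{proof}

\begin{remark}
For $N=3$, $\ell=4$ and $m=6$, the monotonicity of this quotient was conjectured in \cite{KOPV}. For $N=2$, $\ell=4$ and $m=6$, the corollary shows that every cubic--quintic soliton satisfies the Vakhitov--Kolokolov condition; compare \cite{CS}.
\end{remark}

\appendix
\section{}

We record here the known facts used above. For the first one we refer to \cite{LRN}; see also \cite{BL,ST}.

\begin{lemma}\label{semi}
Let $N\ge2$, $2<\ell<m$, $\nu>0$ and $0<\mu<\mu_*$. Then $-\Delta u+\mu u=u^{\ell-1}-\nu u^{m-1}$ has exactly one positive radial solution tending to $0$ at infinity.
\end{lemma}

The next lemma is the P\'olya--Szeg\H o inequality, with the equality case of Brothers and Ziemer \cite{BZ}.

\begin{lemma}\label{rearr}
Let $u\in H^1(\RN)$ and let $U$ be the symmetric decreasing rearrangement of $|u|$. Then $\int\Gamma(|\nabla U|)\le\int\Gamma(|\nabla u|)$ for every convex lower semicontinuous $\Gamma:[0,+\infty)\to[0,+\infty]$ with $\Gamma(0)=0$. If $\|\nabla U\|_2=\|\nabla u\|_2$ and $\nabla U\ne0$ a.e., then $|u|$ is a translate of $U$.
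\end{lemma}

\begin{lemma}\label{bessel}
The map $(\xi,\eta)\mapsto(\xi'+\eta,\ \eta'+n\eta/r+\mu\xi)$ is an isomorphism from $\mathcal X$ onto $\mathcal Y^2$.
\end{lemma}

\begin{proof}
Let $\phi_0$ and $\phi_\infty$ be positive solutions of $\phi''+n\phi'/r=\mu\phi$, the first regular at $0$ and the second decaying at infinity. A pair $(\xi,\eta)\in\mathcal X$ has image $(f_1,f_2)$ if and only if
\[
r^n(\phi_0\eta+\phi_0'\xi)=\int_0^rs^n(\phi_0f_2+\phi_0'f_1)\,ds,\qquad
r^n(\phi_\infty\eta+\phi_\infty'\xi)=-\int_r^\infty s^n(\phi_\infty f_2+\phi_\infty'f_1)\,ds .
\]
Since $r^n(\phi_0'\phi_\infty-\phi_0\phi_\infty')$ is a positive constant, these relations determine $(\xi,\eta)$. By the asymptotics of the modified Bessel functions, $\xi,\eta\in\mathcal Y$ and $\eta=O(r)$ at $0$ whenever $f_1,f_2\in\mathcal Y$. The equations then give $(\xi,\eta)\in\mathcal X$.
\end{proof}

\begin{thebibliography}{99}

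\bibitem{A} A. Azzollini, \emph{Ground state solution for a problem with mean curvature operator in Minkowski space}, J. Funct. Anal. 266 (2014), 2086--2095.

\bibitem{BMP} L. Baldelli, J. Mederski, A. Pomponio, \emph{Normalized solutions to Born--Infeld and quasilinear problems}, J. Differential Equations 444 (2025), 113595.

\bibitem{BY} L. Baldelli, T. Yang, \emph{Normalized solutions to a class of $(2,q)$-Laplacian equations}, Adv. Nonlinear Stud. 25 (2025).

\bibitem{BL} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations, I}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{BIM} B. Bieganowski, N. Ikoma, J. Mederski, \emph{Ground state solutions to the nonlinear Born--Infeld problem}, arXiv:2512.19566.

\bibitem{BZ} J. E. Brothers, W. P. Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. 384 (1988), 153--179.

\bibitem{BIMM} J. Byeon, N. Ikoma, A. Malchiodi, L. Mari, \emph{Compactness via monotonicity in nonsmooth critical point theory, with application to Born--Infeld type equations}, arXiv:2406.14853.

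\bibitem{CS} R. Carles, C. Sparber, \emph{Orbital stability vs.\ scattering in the cubic-quintic Schr\"odinger equation}, Rev. Math. Phys. 33 (2021), 2150004.

\bibitem{ET} L. Erbe, M. Tang, \emph{Uniqueness theorems for positive radial solutions of quasilinear elliptic equations in a ball}, J. Differential Equations 138 (1997), 351--379.

\bibitem{Es} J. R. Espinosa, \emph{A fresh look at the calculation of tunneling actions}, J. Cosmol. Astropart. Phys. 07 (2018), 036.

\bibitem{FL} R. L. Frank, E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\R$}, Acta Math. 210 (2013), 261--318.

\bibitem{GSS} M. Grillakis, J. Shatah, W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. 74 (1987), 160--197.

\bibitem{KOPV} R. Killip, T. Oh, O. Pocovnicu, M. Vi\c san, \emph{Solitons and scattering for the cubic-quintic nonlinear Schr\"odinger equation on $\R^3$}, Arch. Ration. Mech. Anal. 225 (2017), 469--548.

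\bibitem{K} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LRN} M. Lewin, S. Rota Nodari, \emph{The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications}, Calc. Var. Partial Differential Equations 59 (2020), 197.

\bibitem{Luo} H. Luo, \emph{Uniqueness and nondegeneracy of ground states for the pure-power Born--Infeld equation}, arXiv:2611.13735.

\bibitem{MP} J. Mederski, A. Pomponio, \emph{Born--Infeld problem with general nonlinearity}, arXiv:2109.10155.

\bibitem{MZ1} J. Mederski, X. Zeng, \emph{Normalized ground state solutions to the nonlinear Born--Infeld problem}, arXiv:2611.18361.

\bibitem{MZ2} J. Mederski, X. Zeng, \emph{Normalized ground states for the nonlinear Born--Infeld problem with Sobolev-critical and supercritical growth}, arXiv:2611.33502.

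\bibitem{PW} A. Pomponio, T. Watanabe, \emph{Some quasilinear elliptic equations involving multiple $p$-Laplacians}, arXiv:1612.04533.

\bibitem{ST} J. Serrin, M. Tang, \emph{Uniqueness of ground states for quasilinear elliptic equations}, Indiana Univ. Math. J. 49 (2000), 897--923.

\bibitem{SoZ} L. Song, W. Zou, \emph{Uniqueness of positive solutions of double-power nonlinear stationary Schr\"odinger equations: the fixed frequency case and the fixed mass case}, arXiv:2609.15882.

\bibitem{VK} N. G. Vakhitov, A. A. Kolokolov, \emph{Stationary solutions of the wave equation in a medium with nonlinearity saturation}, Radiophys. Quantum Electron. 16 (1973), 783--789.

\bibitem{ZWZ} J. Zhang, C. Wang, S. Zhu, \emph{Monotonicity conjectures and sharp stability for solitons of the cubic-quintic NLS on $\R^3$}, preprint, 2025.

\end{thebibliography}

\end{document}
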